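\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Poi}{\mathscr{P}}

\begin{document}
\title{Maximal norm Hankel operators and reproducing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbf{H}_\varphi$ be the Hankel operator on $H^2$ generated by a bounded analytic symbol $\varphi$. We prove that $\|\mathbf{H}_\varphi\|=\|\varphi\|_\infty$ if and only if this value is approached on normalized reproducing kernels. For nonconstant $\varphi$, this means that there is a sequence in the unit disc along which $\varphi$ tends to $0$ while the Poisson integral of $|\varphi|$ tends to $\|\varphi\|_\infty$. No regularity is assumed, so the description problem of Brevig and Seip is solved in full. The proof is quantitative: if $\|\varphi\|_\infty=1$ and $\|\mathbf{H}_\varphi k\|_2^2\leq 1-\varepsilon$ for every normalized kernel $k$, then $1-\|\mathbf{H}_\varphi\|\geq (c\varepsilon/\log(e/\varepsilon))^{1/(2\varepsilon)}$. This is best possible apart from the value of the absolute constant $c$. We also answer the questions of Brevig and Seip about apical Helson--Szeg\H{o} weights.
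\end{abstract}

\maketitle

\section{Introduction}
This paper is about the case of equality in the trivial upper bound for the norm of a Hankel operator. Let $\mathbb{D}$ be the unit disc, let $m$ be normalized arc length on the unit circle $\mathbb{T}$, and let $H^p$ be the Hardy spaces. We write $P$ for the orthogonal projection of $L^2$ onto $H^2$ and $\overline{P}$ for that onto the space $\overline{H^2}$ of complex conjugates. For $\varphi$ in $H^\infty$, the Hankel operator
\[\mathbf{H}_\varphi f \coloneqq \overline{P}(\overline{\varphi}f)\]
maps $H^2$ to $\overline{H^2}$ and satisfies $\|\mathbf{H}_\varphi\|\leq\|\varphi\|_\infty$. Following Brevig and Seip \cite{BS24}, we say that $\mathbf{H}_\varphi$ has \emph{maximal norm}, and that $\varphi$ is \emph{saturated}, if equality holds. By Nehari's theorem \cite{Nehari57}, this happens exactly when $\|\varphi-\overline{f}\|_\infty\geq\|\varphi\|_\infty$ for every $f$ in $H^\infty$ with $f(0)=0$. Constants are saturated, and there is no loss in assuming that $\|\varphi\|_\infty=1$.

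Write $\varphi=\Phi I$ with $\Phi$ outer and $I$ inner, and let $\sigma(I)$ be the set of points $\zeta$ on $\mathbb{T}$ at which $\liminf_{z\to\zeta}|I(z)|=0$. The main result of \cite{BS24} states that if $|\varphi|$ is continuous and nonconstant on $\mathbb{T}$, then $\varphi$ is saturated if and only if $|\varphi|$ attains its maximum at a point of $\sigma(I)$. For discontinuous moduli, that paper gives two sufficient conditions and one obstruction. It leaves the general description open, even for outer functions \cite[Problem~1]{BS24}.

One source of saturated functions is provided by the normalized reproducing kernels $k_z(\zeta)\coloneqq\sqrt{1-|z|^2}/(1-\overline{z}\zeta)$. With $\Poi$ denoting the Poisson integral, an identity of Bonsall \cite{Bonsall84} reads
\begin{equation}\label{eq:bonsall}
\|\mathbf{H}_\varphi k_z\|_2^2=\Poi|\varphi|^2(z)-|z\varphi(z)|^2 .
\end{equation}
Dyakonov \cite{Dyakonov25} calls $\varphi$ \emph{$G$-extremal} if its Garsia norm $\sup_{\mathbb{D}}(\Poi|\varphi|^2-|\varphi|^2)^{1/2}$ equals $\|\varphi\|_\infty$. He observed in \cite{Dyakonov26} that every $G$-extremal function in $H^\infty$ is saturated. He also noted that the converse holds for nonconstant functions whose outer factor is in the disc algebra, by comparing \cite[Thm.~3]{BS24} with \cite[Cor.~2.6]{Dyakonov25}. Our main result is that the converse holds for all nonconstant functions in $H^\infty$.

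\begin{theorem}\label{thm:main}
Let $\varphi$ be a nonconstant function in $H^\infty$ with $\|\varphi\|_\infty=1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is saturated.
\item[(b)] There is a sequence $(z_n)$ in $\mathbb{D}$ such that $\Poi|\varphi|^2(z_n)\to1$ and $\varphi(z_n)\to0$; that is, $\varphi$ is $G$-extremal.
\item[(c)] $\displaystyle\inf_{z\in\mathbb{D}}\frac{1-\Poi|\varphi|^2(z)}{1-|\varphi(z)|^2}=0$.
\end{enumerate}
\end{theorem}

Thus $\mathbf{H}_\varphi$ has maximal norm if and only if $\sup_z\|\mathbf{H}_\varphi k_z\|_2=\|\varphi\|_\infty$. For a general Hankel operator, this supremum is comparable to the norm \cite{Bonsall84,Treil15} but may be strictly smaller \cite{Dyakonov26}.

The criterion can be read off from the canonical factorization. If $\varphi$ has zeros $(a_j)$, repeated according to multiplicity, and singular measure $\mu$, we set
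\[\Lambda_\varphi(z)\coloneqq \Poi\Big(\log\frac{1}{|\varphi|}\Big)(z)+\Poi\mu(z)+\sum_j\frac{(1-|a_j|^2)(1-|z|^2)}{|1-\overline{a_j}z|^2}.\]

\begin{corollary}\label{cor:factor}
A nonconstant function $\varphi$ in $H^\infty$ with $\|\varphi\|_\infty=1$ is saturated if and only if there is a sequence $(z_n)$ in $\mathbb{D}$ such that $\Poi|\varphi|(z_n)\to1$ and $\inf_n\Lambda_\varphi(z_n)>0$.
\end{corollary}

For outer functions only the first term of $\Lambda_\varphi$ is present, and we obtain a solution of \cite[Problem~1]{BS24} in terms of $|\varphi|$ alone. The $G$-extremal outer functions were described in \cite[Thm.~2.4]{Dyakonov25} by the condition with $\Lambda_\varphi(z_n)\to\infty$, which is therefore equivalent.

The substance of Theorem~\ref{thm:main} is the implication from (a) to (b). We will deduce it from the following estimate, which determines how close to maximal the norm can be when the kernels stay away from the maximum.

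\begin{theorem}\label{thm:quant}
Let $0<\varepsilon\leq1$. If $\varphi$ is a function in $H^\infty$ such that
\begin{equation}\label{eq:gap}
\|\varphi\|_\infty=1\qquad\text{and}\qquad\sup_{z\in\mathbb{D}}\|\mathbf{H}_\varphi k_z\|_2^2\leq1-\varepsilon,
\end{equation}
then
\begin{equation}\label{eq:upper}
\|\mathbf{H}_\varphi\|\leq 1-\left(\frac{10^{-8}\,\varepsilon}{\log(e/\varepsilon)}\right)^{1/(2\varepsilon)}.
\end{equation}
For every $0<\varepsilon\leq1/14$, there is an outer function $\varphi$ satisfying \eqref{eq:gap} and
\begin{equation}\label{eq:lower}
\|\mathbf{H}_\varphi\|\geq 1-\left(\frac{4\,\varepsilon}{\log(e/\varepsilon)}\right)^{1/(2\varepsilon)}.
\end{equation}
\end{theorem}

Condition \eqref{eq:gap} has the same form as the one in Volberg's theorem \cite{Volberg81}, according to which a bounded weight $w\geq0$ gives an equivalent norm on the model space of an inner function $\Theta$ if and only if $\inf_{\mathbb{D}}(\Poi w+|\Theta|)>0$. We do not use that theorem. The proof of \eqref{eq:upper} consists in gluing together two explicit subharmonic functions. It is related in spirit to Treil's proof \cite{Treil15} of Bonsall's theorem and to the use of disc-valued analytic multifunctions in the corona problem by Berndtsson and Ransford \cite{BR86}.

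The remaining questions in \cite{BS24} concern the obstruction to saturation found there. For a bounded function $w$ on $\mathbb{T}$, let $L_w^+(\delta)$ be the set on which $|w|\geq\delta\|w\|_\infty$, and let $L_w^-(\delta)$ be its complement. Suppose that $w\geq0$, that $\log w$ is integrable, and that $0<\delta<1$. Then $w$ is called an \emph{apical Helson--Szeg\H{o} weight at level $\delta$} if
\begin{equation}\label{eq:apical}
\log w=u+v,\qquad u\in L^\infty,\qquad \esssup_{L_w^+(\delta)}|\tilde{v}|<\frac{\pi}{2},
\end{equation}
where $u$ and $v$ are real and $\tilde{v}$ is the conjugate function of $v$. Problem~2 of \cite{BS24} asks whether the class of such weights is closed under positive powers, or whether $\pi/2$ may be replaced by $\infty$ in \eqref{eq:apical}. The answer is yes.

\begin{theorem}\label{thm:apical}
Let $w\geq0$ be bounded with $\log w$ integrable, and let $0<\delta<1$. The following are equivalent.
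\begin{enumerate}
\item[(a)] $w$ is an apical Helson--Szeg\H{o} weight at level $\delta$.
\item[(b)] The conjugate function of $\log w$ agrees almost everywhere on $L_w^+(\delta)$ with a function in $\mathrm{BMO}$.
\item[(c)] For every $\eta>0$, there are real functions $u$ in $L^\infty$ and $v$ in $L^1$ such that $\log w=u+v$ and $|\tilde{v}|\leq\eta$ almost everywhere on $L_w^+(\delta)$.
\end{enumerate}
In particular, if $\kappa>0$, then \textup{(a)} holds if and only if $w^\kappa$ is an apical Helson--Szeg\H{o} weight at level $\delta^\kappa$.
\end{theorem}

By \cite[Thm.~5]{BS24}, an outer function $\varphi$ is not saturated if, for some $\delta$, its modulus is an apical Helson--Szeg\H{o} weight at level $\delta$ and $L_\varphi^-(\delta)$ has nonempty interior. Brevig and Seip asked whether either condition is necessary. Our last result shows that neither is.

\begin{theorem}\label{thm:necessary}
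\textup{(a)} Let $\varphi=\Phi I$ be nonconstant with $\|\varphi\|_\infty=1$, and suppose that $|\varphi|$ is an apical Helson--Szeg\H{o} weight. Then $\varphi$ is saturated if and only if there is a sequence $(z_n)$ in $\mathbb{D}$ such that $\Poi|\varphi|^2(z_n)\to1$ and $I(z_n)\to0$. In particular, $\varphi$ is not saturated if it is outer.

\textup{(b)} There is an outer function in $H^\infty$ which is not saturated and whose modulus is not an apical Helson--Szeg\H{o} weight at any level.
\end{theorem}

For instance, part (a) applies to the outer function with modulus $1$ on $E$ and $1/2$ off $E$, where both $E$ and its complement meet every arc in a set of positive measure. In this case $L_\varphi^-(\delta)$ has empty interior for every $0<\delta<1$.

The results are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:remarks}, we explain how the criteria of \cite{BS24} follow from Theorem~\ref{thm:main}, remove a hypothesis from one of them, and pose a problem.

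\section{Proofs}\label{sec:proofs}

Given $\varphi$ in $H^\infty$ with $\|\varphi\|_\infty=1$, we will always write
\[\psi(z)\coloneqq z\varphi(z)\qquad\text{and}\qquad q\coloneqq\Poi(1-|\varphi|^2).\]
Then $0\leq q\leq1$ in $\mathbb{D}$, and the radial limits satisfy $q=1-|\psi|^2$ almost everywhere on $\mathbb{T}$. Since $\mathbf{H}_\varphi f=\zeta\,(\overline{\psi}f-P(\overline{\psi}f))$, where $\zeta$ is the variable on $\mathbb{T}$, we have
\begin{equation}\label{eq:defect}
\|f\|_2^2-\|\mathbf{H}_\varphi f\|_2^2=\int_{\mathbb{T}}(1-|\psi|^2)|f|^2\,dm+\|P(\overline{\psi}f)\|_2^2
\end{equation}
for $f$ in $H^2$. Recall that $|k_z|^2$ is the Poisson kernel and that $P(\overline{\psi}k_z)=\overline{\psi(z)}k_z$. Hence \eqref{eq:defect} with $f=k_z$ gives \eqref{eq:bonsall}, and the inequality in \eqref{eq:gap} says that
\begin{equation}\label{eq:gap2}
q(z)+|\psi(z)|^2\geq\varepsilon\qquad\text{for every } z \text{ in }\mathbb{D}.
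\end{equation}
The following lemma contains the main argument of the paper.

\begin{lemma}\label{lem:glue}
Suppose that $\|\varphi\|_\infty=1$ and that \eqref{eq:gap2} holds. If $N\geq6$ and
\begin{equation}\label{eq:N}
e^{2N\varepsilon}\geq 2\cdot10^4\,eN,
\end{equation}
then $\|\mathbf{H}_\varphi\|\leq1-N^{-1}e^{-N}$.
\end{lemma}

\begin{proof}
If $f$ and $g$ are polynomials and $h(z)\coloneqq zf(z)g(z)$, then $\langle\mathbf{H}_\varphi f,\overline{g}\rangle=\int_{\mathbb{T}}\overline{\psi}h\,dm$ and $\|h\|_1\leq\|f\|_2\|g\|_2$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\mre\int_{\mathbb{T}}\overline{\psi}h\,dm\leq\big(1-N^{-1}e^{-N}\big)\|h\|_1
\end{equation}
for every polynomial $h$ with $h(0)=0$. Fix such an $h$ and define
\[U\coloneqq\frac{|h|e^{Nq}}{16},\qquad V\coloneqq\frac{|h|e^{Nq/2}}{2|\psi|^{1/2}}-\mre\frac{h}{\psi},\qquad t\coloneqq\frac{e^{-Nq}}{|\psi|},\]
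the first function in $\mathbb{D}$ and the other two where $\psi\neq0$. Since $q$ is harmonic, $U$ and the first term of $V$ are locally moduli of analytic functions. Hence $U$ and $V$ are continuous and subharmonic where they are defined. The two terms of $V$ have moduli $8\sqrt{t}\,U$ and at most $16tU$, so that
\[\big(8\sqrt{t}-16t\big)U\leq V\leq\big(8\sqrt{t}+16t\big)U.\]
In particular,
\begin{equation}\label{eq:compare}
V\leq U\quad\text{where } t\leq\tfrac{1}{99},\qquad\text{and}\qquad V\geq U\quad\text{where } t=\tfrac{1}{16}.
\end{equation}
We set $\Omega\coloneqq\{z\in\mathbb{D}\,:\,|\psi(z)|^2>1/(2N)\}$ and
\[B\coloneqq
\begin{cases}
U, & \text{on }\mathbb{D}\setminus\Omega;\\
\max(U,V), & \text{on }\Omega\cap\{t<1/16\};\\
V, & \text{on }\Omega\cap\{t\geq1/16\}.
\end{cases}\]

We claim that $B$ is continuous and subharmonic in $\mathbb{D}$. This has to be checked only at two kinds of points. Suppose first that $z_0$ is in $\mathbb{D}\cap\partial\Omega$. Then $|\psi(z_0)|^2=1/(2N)$, so $q(z_0)\geq\varepsilon-1/(2N)$ by \eqref{eq:gap2}. Using \eqref{eq:N}, we find that
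\[t(z_0)^2\leq2Ne^{1-2N\varepsilon}\leq10^{-4}.\]
Thus $t<1/99$ near $z_0$, and \eqref{eq:compare} shows that $B=U$ near $z_0$. Suppose next that $z_0$ is in $\Omega$ and that $t(z_0)=1/16$. By \eqref{eq:compare}, the functions $V$ and $\max(U,V)$ agree at $z_0$, so $B$ is continuous there. Since $B(z_0)=V(z_0)$ and $B\geq V$ on $\Omega$, the sub-mean value inequality for $B$ on small circles about $z_0$ follows from that for $V$. The claim is proved.

On $\Omega$, we have
\[V\leq\Big(\tfrac12e^{N/2}(2N)^{1/4}+(2N)^{1/2}\Big)|h|\leq\frac{e^N}{16}|h|,\]
because $N\geq6$. The same bound holds for $U$, whence
\begin{equation}\label{eq:Bbound}
B\leq\frac{e^N}{16}|h|\qquad\text{in }\mathbb{D}.
\end{equation}
The origin is not in $\Omega$, so $B(0)=U(0)=0$. Set $B^*(\zeta)\coloneqq\limsup_{r\to1^-}B(r\zeta)$. The sub-mean value inequality and Fatou's lemma, which applies by \eqref{eq:Bbound}, yield
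\begin{equation}\label{eq:mean}
\int_{\mathbb{T}}B^*\,dm\geq0.
\end{equation}

It remains to estimate $B^*$. On $\mathbb{T}$, we define
\[D\coloneqq|h|-\mre(\overline{\psi}h)\]
and note that $D\geq(1-|\psi|)|h|\geq q|h|/2$. We will show that
\begin{equation}\label{eq:boundary}
3B^*\leq Ne^ND-|h|
\end{equation}
at every point $\zeta$ at which $q$ and $\psi$ have radial limits satisfying $q=1-|\psi|^2$. If $q(\zeta)>1/(2N)$, then $D\geq|h|/(4N)$ at $\zeta$, and \eqref{eq:Bbound} gives
\[Ne^ND-|h|\geq\Big(\frac{e^N}{4}-1\Big)|h|\geq\frac{3e^N}{16}|h|\geq3B^*.\]
If $q(\zeta)\leq1/(2N)$, then $|\psi(\zeta)|^2\geq11/12$ and $\lim_{r\to1^-}t(r\zeta)\geq e^{-1/2}$. Hence $B(r\zeta)=V(r\zeta)$ for $r$ close to $1$, and so
\[B^*=\frac{|h|e^{Nq/2}}{2|\psi|^{1/2}}-\frac{|h|-D}{|\psi|^2}\leq\frac{e^{1/4}}{2}\Big(\frac{12}{11}\Big)^{1/4}|h|-|h|+2D\leq2D-\frac{|h|}{3}\]
at $\zeta$. This proves \eqref{eq:boundary}, since $Ne^N\geq6$. Combining \eqref{eq:mean} and \eqref{eq:boundary}, we obtain $\int_{\mathbb{T}}D\,dm\geq N^{-1}e^{-N}\|h\|_1$, which is \eqref{eq:goal}.
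\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Set $L\coloneqq\log(e/\varepsilon)$, so that $1\leq L\leq1/\varepsilon$, and choose
\[N\coloneqq\frac{1}{2\varepsilon}\log\frac{10^6L}{\varepsilon}.\]
Then $N\geq6$. Since $\log(10^6L/\varepsilon)\leq14+2(L-1)\leq14L$, we also have $N\leq7L/\varepsilon$. Consequently,
\[2\cdot10^4\,eN\leq\frac{10^6L}{\varepsilon}=e^{2N\varepsilon},\]
and Lemma~\ref{lem:glue} applies. Moreover, $N\leq7\varepsilon^{-2}\leq e^{2/\varepsilon}\leq100^{1/(2\varepsilon)}$. It follows that $Ne^N\leq(10^8L/\varepsilon)^{1/(2\varepsilon)}$, which gives \eqref{eq:upper}.

Now let $0<\varepsilon\leq1/14$. There is a number $M\geq20$ such that $\log M=2M\varepsilon$. Let $F$ be a semicircle, set $\omega\coloneqq\Poi\chi_F$, and let $\varphi$ be an outer function with modulus $e^{-M}$ on $F$ and $1$ on $\mathbb{T}\setminus F$. Then
\[q(z)+|\psi(z)|^2=(1-e^{-2M})\,\omega(z)+|z|^2e^{-2M\omega(z)}.\]
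If $|z|^2\leq1/2$, then $\omega(z)\geq1/12$ by Harnack's inequality, so the right-hand side is at least $1/14$. If $|z|^2>1/2$, then it is at least
\[(1-e^{-2M})\min_{x\in\mathbb{R}}\Big(x+\frac{e^{-2Mx}}{2}\Big)=(1-e^{-2M})\frac{1+\log M}{2M}\geq\frac{\log M}{2M}=\varepsilon.\]
Hence \eqref{eq:gap} holds. Testing with $f\coloneqq\varphi^{1/2}$, we find that
\[\|\mathbf{H}_\varphi\|\geq\frac{\langle\mathbf{H}_\varphi f,\overline{f}\rangle}{\|f\|_2^2}=\frac{\|\varphi\|_2^2}{\|\varphi\|_1}=\frac{1+e^{-2M}}{1+e^{-M}}\geq1-e^{-M}=1-M^{-1/(2\varepsilon)}.\]
Finally, $M=(\log M)/(2\varepsilon)\geq1/\varepsilon$. Thus $\log M\geq\log(1/\varepsilon)\geq L/2$, and so $M\geq L/(4\varepsilon)$. This proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (a) holds. If $\varphi$ is inner, then $q\equiv0$ and $\inf_{\mathbb{D}}|\varphi|=0$, because a nonconstant inner function is not invertible in $H^\infty$. Hence (b) holds in this case. If $\varphi$ is not inner, then $q>0$ in $\mathbb{D}$. By Theorem~\ref{thm:quant}, there is no $\varepsilon>0$ for which \eqref{eq:gap2} holds, so we can find $(z_n)$ with $q(z_n)\to0$ and $z_n\varphi(z_n)\to0$. The first limit forces $|z_n|\to1$, and (b) follows.

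Clearly (b) implies (c). To see that (c) implies (a), we fix $z$ in $\mathbb{D}$ and apply \eqref{eq:defect} to $f\coloneqq(1-\overline{\psi(z)}\psi)k_z$. Since $|f|\leq2|k_z|$ and
\[P(\overline{\psi}f)=\overline{\psi(z)}\,P\big((1-|\psi|^2)k_z\big),\]
the right-hand side of \eqref{eq:defect} is at most $4q(z)+q(z)$. On the other hand,
\[\|f\|_2^2=1-2|\psi(z)|^2+|\psi(z)|^2(1-q(z))\geq1-|\varphi(z)|^2-q(z).\]
We conclude that
\[\big(1-\|\mathbf{H}_\varphi\|^2\big)\big(1-|\varphi(z)|^2\big)\leq6q(z)\]
for every $z$ in $\mathbb{D}$. If (c) holds, then this is possible only if $\|\mathbf{H}_\varphi\|=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $s$ be the sum of the first two terms in $\Lambda_\varphi(z)$, and let $t_j$ be the terms of the series. The canonical factorization gives $|\varphi(z)|^2=e^{-2s}\prod_j(1-t_j)$, whence
\[1-2\Lambda_\varphi(z)\leq|\varphi(z)|^2\leq e^{-\Lambda_\varphi(z)}.\]
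Moreover, $\Poi|\varphi|(z_n)\to1$ if and only if $\Poi|\varphi|^2(z_n)\to1$. The stated condition therefore follows from (b) of Theorem~\ref{thm:main} and implies (c).
\end{proof}

The last two proofs rest on a common observation. Suppose that $w$ is bounded, that $\log w=u+v$ with $u$ in $L^\infty$ and $v$ in $L^1$, and that $\tilde{v}$ is essentially bounded on $E\coloneqq L_w^+(\delta)$. Then $v$ is bounded above on $\mathbb{T}$, by $C$ say, and $v$ is bounded on $E$. Let $G$ be the analytic function in $\mathbb{D}$ with $\mre G=C-\Poi v$ and $G(0)$ real. Its boundary values are $C-v-i\tilde{v}$, so there is a constant $R$ such that
\begin{equation}\label{eq:G}
\mre G\geq0\quad\text{in }\mathbb{D}\qquad\text{and}\qquad|G|\leq R\quad\text{almost everywhere on }E.
\end{equation}
We will also use Fefferman's theorem that the real functions in $\mathrm{BMO}$ are exactly the sums $b+\tilde{u}$ with $b$ and $u$ real and bounded (see \cite[Sec.~VI.4]{Garnett07}).

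\begin{proof}[Proof of Theorem~\ref{thm:apical}]
Set $E\coloneqq L_w^+(\delta)$. If \eqref{eq:apical} holds, then the conjugate function of $\log w$ equals $\tilde{u}+\chi_E\tilde{v}$ on $E$, so (a) implies (b). Plainly (c) implies (a).

Assume (b). Then there are real bounded functions $b$ and $u$ such that the conjugate function of $v\coloneqq\log w-u$ equals $b$ on $E$. We may therefore form the function $G$ in \eqref{eq:G}. For $n\geq1$, set
\[G_n\coloneqq\frac{nG}{n+G}.\]
Since $\mre G\geq0$, we have $|G_n|\leq n$. Since $G_n(0)$ is real, $\mim G_n$ is the conjugate function of $\mre G_n$. We write $\log w=u_n+v_n$, where $u_n\coloneqq u-\mre G_n$ is bounded and $v_n\coloneqq v+\mre G_n$. Then
\[|\tilde{v}_n|=|\mim(G_n-G)|\leq\frac{|G|^2}{|n+G|}\leq\frac{R^2}{n}\]
almost everywhere on $E$, and (c) follows. The final assertion holds because $L_{w^\kappa}^+(\delta^\kappa)=E$ and (b) is unaffected when $\log w$ is multiplied by $\kappa$.
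\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
(a) Let $w\coloneqq|\varphi|$ satisfy \eqref{eq:apical}, and let $E$ and $G$ be as in \eqref{eq:G}. The function $1/(1+G)$ is in $H^\infty$. Its real part is nonnegative on $\mathbb{T}$ and at least $(1+R)^{-2}$ on $E$. Hence
\[\frac{1}{|1+G(z)|}\geq\frac{\Poi\chi_E(z)}{(1+R)^2}.\]
It follows that $\log|\Phi|=\Poi u+C-\mre G$ is bounded below on the set where $\Poi\chi_E\geq1/2$. Now $q\geq(1-\delta^2)(1-\Poi\chi_E)$, so $|\Phi(z_n)|$ is bounded away from $0$ along any sequence with $q(z_n)\to0$. Along such a sequence, $\varphi(z_n)\to0$ if and only if $I(z_n)\to0$. The assertion now follows from Theorem~\ref{thm:main}.

(b) Consider the $H^1$ function
\[S(z)\coloneqq e^{-i\pi/4}\Big(\frac{1+z}{1-z}\Big)^{1/2}.\]
For $0<\theta<\pi$, we have $S(e^{i\theta})=\sqrt{\cot(\theta/2)}$ and $S(e^{-i\theta})=-i\sqrt{\cot(\theta/2)}$. Thus $s\coloneqq\mre S$ is nonnegative and integrable on $\mathbb{T}$, and it is supported on the upper semicircle. Set
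\[J_n\coloneqq\big\{e^{-i\theta}\,:\,4^{-n}\leq\theta\leq4^{-n}+16^{-n}\big\}\qquad\text{and}\qquad E\coloneqq\bigcup_{n\geq1}J_n,\]
and let $\varphi$ be an outer function with $\log|\varphi|=-s-\chi_{\mathbb{T}\setminus E}$. Then $\|\varphi\|_\infty=1$, and $|\varphi|=1$ on $E$.

If $|\varphi|$ were an apical Helson--Szeg\H{o} weight, then \eqref{eq:apical} and the $L^4$ boundedness of conjugation would show that $\tilde{s}$ is in $L^4(E)$. However, $\tilde{s}$ differs from $\mim S$ by a constant, and $|\mim S|^4\geq16^n/4$ on $J_n$. Hence $\int_E|\mim S|^4\,dm=\infty$, a contradiction.

To see that $\varphi$ is not saturated, suppose that $q(z_j)\to0$. Then $|z_j|\to1$ and $\Poi\chi_{\mathbb{T}\setminus E}(z_j)\to0$. Let $\Gamma_j$ be the arc with midpoint $z_j/|z_j|$ and Euclidean length $1-|z_j|$. The Poisson kernel at $z_j$ is at least $4/(9(1-|z_j|))$ on $\Gamma_j$, so $m(\Gamma_j\cap E)\geq\frac34m(\Gamma_j)$ for all large $j$. For such $j$, let $n$ be the least index for which $J_n$ meets $\Gamma_j$. Then
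\[1-|z_j|\leq\frac43\sum_{k\geq n}16^{-k}\leq2\cdot16^{-n}.\]
The arc distance from $z_j/|z_j|$ to the upper semicircle is therefore at least $4^{-n}-16^{-n}$. Hence $|\zeta-z_j|\geq c\,4^{-n}$ for every $\zeta$ in the support of $s$, with an absolute constant $c>0$. This gives
\[\Poi s(z_j)\leq\frac{1-|z_j|^2}{c^2\,16^{-n}}\|s\|_1\leq\frac{4\|s\|_1}{c^2}.\]
Since $\log|\varphi(z_j)|\geq-\Poi s(z_j)-1$, we see that $\varphi(z_j)$ does not tend to $0$. Thus (b) of Theorem~\ref{thm:main} fails.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The criteria of \cite{BS24} can be recovered from Theorem~\ref{thm:main} by locating the sequence $(z_n)$. We keep the normalization $\|\varphi\|_\infty=1$.

If an open arc contained in $L_\varphi^+(\delta)$ meets $\sigma(I)$ at $\zeta$, then $\limsup_{z\to\zeta}q(z)\leq1-\delta^2$ and $\liminf_{z\to\zeta}|\varphi(z)|=0$. If there is such an arc for every $\delta<1$, then $\varphi$ is saturated, which is \cite[Thm.~4]{BS24}. Conversely, suppose that $|\varphi|$ is continuous and nonconstant, and let $\zeta$ be an accumulation point of a sequence as in Theorem~\ref{thm:main}~(b). Then $|\varphi(\zeta)|=1$ and $|\Phi(z)|\to1$ as $z\to\zeta$, so $\zeta$ is in $\sigma(I)$. This gives \cite[Thm.~3]{BS24}. Likewise, \cite[Thm.~5]{BS24} follows from Theorem~\ref{thm:necessary}~(a), since a sequence with $q(z_n)\to0$ cannot accumulate in the interior of $L_\varphi^-(\delta)$.

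In the case of \cite[Thm.~6]{BS24}, we get more. Let $\Gamma(\vartheta)\coloneqq\{e^{i\theta}\,:\,|\theta|\leq\vartheta\}$ and suppose that
\[\beta(\vartheta)\coloneqq\esssup_{\Gamma(\vartheta)\cap L_\varphi^-(1)}|\varphi|\longrightarrow0\qquad\text{as }\vartheta\to0^+.\]
That theorem asserts that $\varphi$ is saturated if both $L_\varphi^+(1)$ and $L_\varphi^-(1)$ occupy a fixed proportion of $\Gamma(\vartheta_n)$ for some sequence $\vartheta_n\to0$. In fact, it suffices that both sets meet every $\Gamma(\vartheta)$ in positive measure. Indeed, let $\omega$ be the harmonic measure of $L_\varphi^-(1)$, and fix $0<\eta<1$. On each of the connected sets $\{z\in\mathbb{D}\,:\,|z-1|<1/n\}$, the function $\omega$ takes values arbitrarily close to $0$ and to $1$. Hence there are points $z_n\to1$ with $\omega(z_n)=\eta$. Then $q(z_n)\leq\eta$, while the inequality $\log|\varphi|\leq\Poi\log|\varphi|$ shows that $\limsup_n|\varphi(z_n)|\leq\beta(\vartheta)^\eta$ for every $\vartheta$. Thus $\varphi(z_n)\to0$. As $\eta$ is arbitrary, (b) of Theorem~\ref{thm:main} holds.

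What our results leave undetermined is the constant in Theorem~\ref{thm:quant}. Let $\Delta(\varepsilon)$ be the infimum of $1-\|\mathbf{H}_\varphi\|$ over all $\varphi$ satisfying \eqref{eq:gap}. We have shown that
\[\log\frac{1}{\Delta(\varepsilon)}=\frac{1}{2\varepsilon}\Big(\log\frac1\varepsilon+\log\log\frac1\varepsilon+O(1)\Big)\qquad\text{as }\varepsilon\to0^+.\]

\begin{problem}
Does the term $O(1)$ have a limit as $\varepsilon\to0^+$? If so, what is its value?
\end{problem}

\end{document}
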